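\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathit{SS}}
\newcommand{\dgsh}{\mathbf{Sh}^\bullet}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\id}{\mathrm{id}}

\title{Legendrian Invariance and Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shende, Treumann and Zaslow showed that the category of constructible sheaves
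with singular support in a Legendrian depends only on its Legendrian isotopy
class. Their argument rests on the quantization theorem of Guillermou,
Kashiwara and Schapira. We give a short proof which does not. To every
contactomorphism near the identity we attach an explicit kernel, built from
one half-space for each point of the cosphere bundle. A single differentiation
bounds its singular support, and the same formula, applied to the inverse
contactomorphism, gives the inverse kernel.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Legendrian $\Lambda$ in the cosphere bundle $T^\infty M$ determines a dg
category $\dgsh_\Lambda(M;k)$ of constructible sheaves on $M$. The basic
theorem of \cite{STZ} is that this category is an invariant of Legendrian
isotopy. If the isotopy comes from diffeomorphisms of $M$, one just pulls back
the sheaves. The difficulty is that a general contactomorphism $\phi$ does not
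send points of $M$ to points of $M$. It sends the cosphere over a point to a
Legendrian sphere, whose front can be badly singular however close $\phi$ is
to the identity.

In \cite{STZ} this difficulty is handled by citing the theorem of Guillermou,
Kashiwara and Schapira \cite{GKS}, whose proof avoids the singular fronts. One
first shows that the constant sheaf on a closed tube around the diagonal is an
invertible kernel, using Verdier duality and the theory of quantized contact
transformations \cite[\S\S 7.1--7.2]{KS}. Composing with this kernel inflates
points to spheres, which remain embedded for a short time under the isotopy.
One quantizes the moving hypersurface, undoes the inflation, and glues the
short-time solutions by a uniqueness theorem on $M\times M\times I$. The
condensed accounts in \cite{NS} and \cite[\S 5.5]{KSZ} likewise factor the
isotopy into small positive isotopies, whose kernels are tubes, and their
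inverses. See also \cite[Part 2]{Gu}.

Here we observe that the singular fronts do no harm. When $\phi$ is near the
identity, the front of $\phi(T^\infty_yM)$ has exactly one co-oriented tangent
hyperplane in each direction. The half-spaces behind these hyperplanes form a
\emph{smooth} family parameterized by a sphere, whatever the singularities of
their envelope. We push forward the constant sheaf on this family and take the
reduced part. The result is a kernel $K_\phi$, defined in the same way for all
$\phi$ near the identity.

There is thus no auxiliary flow, no factorization into positive and negative
parts, and no sheaf on $M\times M\times I$. Since the formula applies equally
to $\phi^{-1}$, no duality is needed to produce an inverse. The construction
and inversion of $K_\phi$ use microlocal sheaf theory only through the
elementary estimates listed in Section \ref{subsec:ss}.

\subsection*{Results}

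Let $k$ be a commutative ring. We prove the following, which is Theorem 1.1 of
\cite{STZ} in the precise form given there as Theorem 4.1. As in that paper,
constructibility is understood in the subanalytic category.

\begin{theorem}\label{thm:main}
Let $M$ be a real analytic manifold and $\Omega\subset T^\infty M$ an open set.
Let $\Lambda,\Lambda'\subset\Omega$ be compact subanalytic Legendrians. A
smooth Legendrian isotopy of $\Omega$ taking $\Lambda$ to $\Lambda'$ induces a
quasi-equivalence
\[
\dgsh_\Lambda(M;k)\xrightarrow{\ \sim\ }\dgsh_{\Lambda'}(M;k),
\]
which restricts to a quasi-equivalence
$\dgsh_\Lambda(M;k)_0\to\dgsh_{\Lambda'}(M;k)_0$.
\end{theorem}

The notation is recalled in Section \ref{sec:sheaves}. We deduce Theorem
\ref{thm:main} from a statement about all sheaves, proved in Section
\ref{sec:invariance}.

\begin{theorem}\label{thm:kernel}
Let $M$ be a smooth manifold, and let $\phi_t$, $t\in[0,1]$, be a contact
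isotopy of $T^\infty M$ which is the identity over the complement of a compact
set $A\subset M$. There is an invertible kernel $K$ on $M\times M$ such that,
for every bounded complex $F$ of sheaves of $k$-modules:
\begin{enumerate}
\item $\SS^\infty(K\circ F)=\phi_1(\SS^\infty(F))$.
\item $\supp(K\circ F)\subset\supp(F)\cup A$.
\item If $M$ is real analytic, $F$ is constructible, and
$\phi_1(\SS^\infty(F))$ lies in a closed subanalytic Legendrian, then
$K\circ F$ is constructible.
\end{enumerate}
The inverse kernel has the same properties, with $\phi_1^{-1}$ in place of
$\phi_1$.
\end{theorem}

The existence of a kernel satisfying (1) and (2) is due to \cite{GKS}; our
contribution is the proof. That paper also constructs and characterizes the
whole family of kernels over the time interval, and allows noncompact support.
Theorem \ref{thm:main} does not require these refinements, and we do not
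reprove them.

Several of our ingredients have precedents. Cutting an isotopy into steps that
admit generating functions is the method of Chaperon \cite{Cha}, and our
function \eqref{eq:f} is a form of the classical homogeneous generating
function of a transformation near the identity. Sheaves defined by generating
functions, with an extra real variable, appear in work of Tamarkin \cite{T} and
Chiu \cite{Chi}; see also \cite{V}. Fronts parameterized by their Gauss map are
the \emph{hedgehogs} of \cite{LLR}. The slices of $K_\phi$ are smooth analogues
of the twisted polytope sheaves of \cite{FLTZ,Z}, which Bose and Williams
\cite{BW} relate to limits of the kernels of \cite{GKS}. The stalks of $K_\phi$
have the same shape as Demazure's formula \cite{D} for the cohomology of a
toric line bundle. Finally, the device of killing a locally constant error term
by bounding its support is already used in \cite[\S 2]{GKS}.

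\section{Sheaf basics}\label{sec:sheaves}

In this section we fix notation and state the standard facts used to build and
invert the kernel.

\subsection{Conventions}

Let $M$ have dimension $n\geq1$. Put $Y=T^\infty M$, the space of rays in
$T^*M$, with projection $\pi:Y\to M$ and fibres $Y_y$. Contact isotopies start
at the identity, and contactomorphisms preserve the co-orientation. By the
definition of the contact structure, a contactomorphism $\phi$ has the
following property at each $q\in Y$:
\begin{equation}\label{eq:contact}
\text{for each $\xi$ in the ray $\phi(q)$, there is $\eta$ in the ray $q$ with }
(\pi\phi)^*\xi=\pi^*\eta\ \text{ in }T^*_qY.
\end{equation}

Let $D(M;k)$ be the dg derived category of all complexes of sheaves of
$k$-modules. All functors are derived. When $M$ is real analytic, a bounded
complex is \emph{weakly constructible} if its cohomology sheaves are locally
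constant along a subanalytic stratification, and \emph{constructible} if in
addition its stalks are perfect. Write $\SS^\infty(F)\subset Y$ for the set of
rays contained in the singular support $\SS(F)\subset T^*M$.

The full subcategory $\dgsh_\Lambda(M;k)\subset D(M;k)$ consists of the
constructible $F$ with $\SS^\infty(F)\subset\Lambda$. The subscript $0$ adds
the requirement that $F$ vanish near a chosen end of $M$. For instance, on
$\bR^2$ it requires compact support.

\subsection{Estimates for singular support}\label{subsec:ss}

The singular support of a bounded complex depends only on the underlying
complex of sheaves of abelian groups. It is local on the manifold, lies over
the support, and has these properties.
\begin{enumerate}
\item[(S1)] In an exact triangle, the singular support of each term lies in the
union of the other two. The set $\SS(F)$ lies in the zero section if and only
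if the cohomology sheaves of $F$ are locally constant
\cite[5.1.3, 5.4.5]{KS}.
\item[(S2)] If $df$ is nowhere zero, the nonzero covectors of
$\SS(\bZ_{\{f\geq0\}})$ are the positive multiples of $df$ at the points where
$f=0$ \cite[5.3.3]{KS}.
\item[(S3)] If $g$ is proper on $\supp(F)$ and $\theta\in\SS(g_!F)$ is a
covector at $z$, then $g^*\theta\in\SS(F)$ at some point of $g^{-1}(z)$
\cite[5.4.4]{KS}.
\item[(S4)] If $g$ is a submersion, then $\SS(g^*F)=g^*\SS(F)$. If
$\SS(F)\cap-\SS(G)$ lies in the zero section, then
$\SS(F\otimes G)\subset\SS(F)+\SS(G)$ \cite[5.4.5, 5.4.14]{KS}.
\end{enumerate}

\subsection{Convolution}

A \emph{kernel} is a bounded complex $K$ of sheaves of abelian groups on
$M\times M$. With $p_1,p_2$ the projections, it acts on $D(M;k)$ by the dg
functor
\[
K\circ F=p_{1!}(K\otimes_{\bZ}p_2^*F),
\]
which preserves boundedness. Kernels compose by
$K\circ K'=p_{13!}(p_{12}^*K\otimes p_{23}^*K')$, and the unit is the constant
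sheaf $\bZ_\Delta$ on the diagonal. Base change and the projection formula
\cite[\S 2.6]{KS}, \cite{Sp} give natural isomorphisms
\begin{equation}\label{eq:formal}
(K\circ K')\circ F\cong K\circ(K'\circ F),\qquad
K\circ(F\otimes_kV)\cong(K\circ F)\otimes_kV,
\end{equation}
where $V$ is a complex of $k$-modules. In particular, an invertible kernel acts
by a quasi-equivalence.

\section{A kernel made of half-spaces}\label{sec:kernel}

In this section we define $K_\phi$ and bound its support and singular support.

\subsection{Small contactomorphisms}

Fix a complete Riemannian metric on $M$, scaled so that every component has
diameter greater than $6$. Let $r(y)$ be the smaller of $1$ and the injectivity
radius at $y$, and put
\[
W=\{(y,x)\in M\times M\mid d(y,x)<r(y)\}.
\]
The exponential map identifies the fibre $W_y$ with an open ball in $T_yM$. In
this chart we can subtract points of $W_y$, and we can regard a covector at any
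point of $W_y$ as an element of $T_y^*M$.

Suppose $\phi$ is a contactomorphism such that $\phi(Y_y)$ lies over $W_y$ for
every $y$. For $q\in Y_y$, we use the chart to record $\phi(q)$ as a point and
a unit covector:
\[
a(q)=\pi\phi(q)\in W_y,\qquad \nu(q)\in T_y^*M.
\]
Restricting \eqref{eq:contact} to the fibre gives
\begin{equation}\label{eq:leg}
\langle\nu,da\rangle=0\quad\text{on }Y_y.
\end{equation}

\begin{definition}
Such a $\phi$ is \emph{small} if, for every $y$, the map $\nu$ is a
diffeomorphism from $Y_y$ to the unit sphere of $T_y^*M$.
\end{definition}

Let $X=\{(q,x)\in Y\times M\mid x\in W_{\pi(q)}\}$. The map
$\rho=\pi\times\id:X\to W$ is a sphere bundle. For small $\phi$, define a
smooth function on $X$ by
\begin{equation}\label{eq:f}
f(q,x)=\langle\nu(q),\,a(q)-x\rangle,
\end{equation}
and put $H=\{f\geq0\}$. For fixed $q$, this is the closed half-space in
$W_{\pi(q)}$ with outward conormal $\phi(q)$.

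Since $W$ is a bundle of open balls, $p_{1!}\bZ_W$ is a rank one local system
on $M$ placed in degree $n$. Let $\omega$ be its tensor inverse.

\begin{definition}\label{def:K}
The \emph{half-space kernel} of a small contactomorphism $\phi$ is
\[
K_\phi=\Cone\big(\bZ_W\to\rho_*\bZ_H\big)[-1]\otimes p_1^*\omega,
\]
extended by zero from $W$ to $M\times M$.
\end{definition}

\subsection{Support}

Let $C_y\subset W_y$ be the convex hull of the front $a(Y_y)$.

\begin{lemma}\label{lem:support}
The stalk of $K_\phi$ at $(y,x)$ vanishes unless $x\in C_y$. The support of
$K_\phi$ lies in $W$, and $p_1$ is proper on it.
\end{lemma}

\begin{proof}
Let $x\in W_y\setminus C_y$. By proper base change, the stalk is a shift of the
reduced cohomology of the compact set $P=\{q\in Y_y\mid f(q,x)\geq0\}$. We show
that $P$ is contractible.

For nonzero $\xi\in T_y^*M$, put
\[
b(\xi)=a\big(\nu^{-1}(\xi/|\xi|)\big)-x,\qquad h(\xi)=\langle\xi,b(\xi)\rangle,
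\]
and set $h(0)=0$. Then $h$ is continuous and positively homogeneous, and $\nu$
identifies $P$ with the set of unit covectors where $h\geq0$. By
\eqref{eq:leg}, the differential of $h$ at $\xi\neq0$ is $b(\xi)$.

Since $x\notin C_y$, there is a unit covector $\lambda$ with
$\langle\lambda,b(\xi)\rangle>0$ for all $\xi$. So $h$ is strictly increasing
along every line in the direction $\lambda$. In particular $h(\lambda)>0$, and
if $h(\xi)\geq0$ then
\[
h\big((1-t)\xi+t\lambda\big)>h\big((1-t)\xi\big)\geq0
\qquad\text{for }0<t\leq1.
\]
The segments from $\nu(P)$ to $\lambda$ therefore miss the origin and stay in
$\{h\geq0\}$. Projecting them to the unit sphere contracts $\nu(P)$ to
$\lambda$.

For the second assertion, note that $m(y)=\max_{q\in Y_y}d(y,a(q))$ is
continuous and less than $r(y)$. The set $\{d(y,x)\leq m(y)\}\subset W$ is
closed in $M\times M$, is proper over the first factor, and contains every
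$\{y\}\times C_y$.
\end{proof}

\subsection{Singular support}

\begin{lemma}\label{lem:ss}
Every nonzero covector in $\SS(K_\phi)$ has the form $(\eta,-\xi)$, where
$\eta$ and $\xi$ are both nonzero and $\phi$ takes the ray of $\eta$ to the ray
of $\xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:support} we may work on $W$. Let $\theta\in\SS(K_\phi)$ be a
nonzero covector at $(y,x)$. The derivative of $f$ in $x$ is $-\nu(q)$, which
is never zero. So (S1)--(S3) give $q\in Y_y$ and $c>0$ with
\[
f(q,x)=0,\qquad \rho^*\theta=c\,df_{(q,x)}.
\]
The second equation implies that $df$ vanishes on $T_qY_y$. Using
\eqref{eq:leg}, we get
\[
\langle\nu(q),a(q)-x\rangle=0,\qquad
\langle d\nu(v),a(q)-x\rangle=0\quad\text{for all }v\in T_qY_y.
\]
As $\phi$ is small, $\nu(q)$ and the $d\nu(v)$ span $T_y^*M$. Hence $x=a(q)$.

At $(q,a(q))$, the $M$-component of $df$ is $-\xi$ for a covector $\xi$ in the
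ray $\phi(q)$. To find the $Y$-component, differentiate the identity
$f(q,a(q))=0$, which holds on all of $Y$. It shows that the $Y$-component is
$a^*\xi$. By \eqref{eq:contact} this equals $\pi^*\eta$, with $\eta$ in the ray
$q$. Thus $df=\rho^*(\eta,-\xi)$. Since $\rho$ is a submersion,
$\theta=c\,(\eta,-\xi)$.
\end{proof}

\begin{proposition}\label{prop:action}
Let $\phi$ be small and let $F$ be a bounded complex on $M$.
\begin{enumerate}
\item $\SS^\infty(K_\phi\circ F)\subset\phi^{-1}(\SS^\infty(F))$.
\item If $F$ vanishes on $C_y$, then $(K_\phi\circ F)_y=0$.
\item $K_\phi\circ\bZ_M\cong\bZ_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The covectors of $\SS(p_2^*F)$ are the $(0,\xi)$ with $\xi\in\SS(F)$. By
Lemma \ref{lem:ss}, no nonzero covector of $\SS(K_\phi)$ has first component
zero, so (S4) applies to $K_\phi\otimes p_2^*F$. By Lemma \ref{lem:support},
(S3) applies to $p_1$. Thus for nonzero $\eta\in\SS(K_\phi\circ F)$ we can
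write
\[
(\eta,0)=(\eta,-\xi)+(0,\xi),\qquad(\eta,-\xi)\in\SS(K_\phi),\quad\xi\in\SS(F).
\]
By Lemma \ref{lem:ss} again, $\xi\neq0$ and $\phi$ takes the ray of $\eta$ to
that of $\xi$.

(2) The stalk is $\Gamma_c(M;K_\phi|_{\{y\}\times M}\otimes F)$, and the tensor
product vanishes by Lemma \ref{lem:support}.

(3) The map $p_1\rho:H\to M$ factors through the projection $H\to Y$. The fibre
of this projection over $q$ is the part of an open ball lying on one closed
side of a hyperplane through its point $a(q)$. It is homeomorphic to
$\bR^{n-1}\times[0,\infty)$, which has no compactly supported cohomology. So
$p_{1!}\rho_*\bZ_H=0$, and
$K_\phi\circ\bZ_M\cong p_{1!}\bZ_W\otimes\omega\cong\bZ_M$.
\end{proof}

\subsection{Examples}

The following are not needed for the proof.

\begin{example}[Point transformations]
Suppose $\phi$ is small and is induced by a diffeomorphism $g$ of $M$. Then
$C_y=\{g(y)\}$, so $K_\phi$ is supported on the graph of $g$. By Proposition
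\ref{prop:action}(3) it is the constant sheaf there, and
$K_\phi\circ F\cong g^*F$.
\end{example}

\begin{example}[Geodesic flow]
Let $M=\bR^n$ and $\phi(y,\eta)=(y+t\eta,\eta)$, where $|\eta|=1$ and $|t|<1$.
Then $f=t-\langle\eta,x-y\rangle$. The fibre of $H$ over $(y,x)$ is the whole
sphere if $|x-y|\leq t$, is empty if $|x-y|<-t$, and is otherwise a cap or a
point. Hence
\[
K_\phi\cong\bZ_{\{|x-y|\leq t\}}\quad(t\geq0),\qquad
K_\phi\cong\bZ_{\{|x-y|<-t\}}[n]\quad(t<0).
\]
So the closed and open tubes of \cite{GKS} both come out of Definition
\ref{def:K}.
\end{example}

\section{Invariance}\label{sec:invariance}

We begin by reducing Theorem \ref{thm:main} to Theorem \ref{thm:kernel}, in the
same way that \cite{STZ} reduce it to \cite{GKS}. The rest of the section
proves Theorem \ref{thm:kernel}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We are given a contact isotopy of $\Omega$ taking $\Lambda$ to $\Lambda'$. (If
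one starts instead from an isotopy of compact Legendrian submanifolds, it
extends to a contact isotopy by \cite[Theorem 2.6.2]{Ge}.) Multiply its contact
Hamiltonian by a function with compact support in $\Omega$, equal to $1$ near
the compact set swept out by $\Lambda$. We obtain a compactly supported contact
isotopy $\phi_t$ of $Y$ with $\phi_1(\Lambda)=\Lambda'$.

The kernel of Theorem \ref{thm:kernel} acts by a quasi-equivalence of $D(M;k)$.
By (1) and (3), it carries $\dgsh_\Lambda(M;k)$ into $\dgsh_{\Lambda'}(M;k)$,
and its inverse carries $\dgsh_{\Lambda'}(M;k)$ into $\dgsh_\Lambda(M;k)$. By
(2), both functors enlarge supports by at most a compact set, so both preserve
vanishing near an end of $M$.
\end{proof}

\begin{remark}
The variants mentioned in \cite[\S 4]{STZ} follow in the same way. The
Legendrians may be noncompact, if they are closed and the isotopy has compact
support. For an arbitrary closed set $\Lambda\subset Y$, Theorem
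\ref{thm:kernel}(1) identifies the bounded complexes having
$\SS^\infty\subset\Lambda$ with those having
$\SS^\infty\subset\phi_1(\Lambda)$. If $\phi_1$ is subanalytic, it takes the
subanalytic Legendrian $\SS^\infty(F)$ of a constructible $F$ to another
subanalytic Legendrian, so by (3) the constructible objects correspond too.
\end{remark}

\subsection{The inverse kernel}

\begin{proposition}\label{prop:inverse}
If $\phi$ and $\phi^{-1}$ are small, then $K_\phi$ and $K_{\phi^{-1}}$ are
mutually inverse.
\end{proposition}

\begin{proof}
By symmetry it is enough to show that $N=K_\phi\circ K_{\phi^{-1}}$ is
isomorphic to $\bZ_\Delta$. Fix $x\in M$. The restriction of $N$ to
$M\times\{x\}$ is $N\circ\bZ_x$, where $\bZ_x$ is the skyscraper sheaf.

Applying Proposition \ref{prop:action}(1) twice gives
$\SS^\infty(N\circ\bZ_x)\subset Y_x$. By (S1), the cohomology sheaves of
$N\circ\bZ_x$ are locally constant on $M\setminus\{x\}$. Applying Proposition
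\ref{prop:action}(2) twice shows that they vanish at all points at distance
greater than $2$ from $x$. Every component of $M\setminus\{x\}$ contains such a
point: this follows from completeness if the component of $x$ in $M$ is a line,
and from our bound on the diameter otherwise. So $N\circ\bZ_x$ vanishes away
from $x$.

Thus $N$ is supported on the diagonal, that is, $N\cong\Delta_*L$ for some
complex $L$ on $M$. Finally $L\cong N\circ\bZ_M\cong\bZ_M$, by Proposition
\ref{prop:action}(3).
\end{proof}

\subsection{Contact isotopies}

\begin{proof}[Proof of Theorem \ref{thm:kernel}, parts (1) and (2)]
The contactomorphism $\phi_s\phi_t^{-1}$ depends smoothly on $(s,t)$. It is the
identity when $s=t$, and is always the identity over $M\setminus A$. A self-map
of a sphere which is $C^1$-close to the identity is a diffeomorphism. So, by
compactness of $[0,1]^2\times\pi^{-1}(A)$, there is $\delta>0$ such that
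$\phi_s\phi_t^{-1}$ is small whenever $|s-t|<\delta$.

Choose $0=t_0<\dots<t_m=1$ with steps shorter than $\delta$, and put
\[
\psi_i=\phi_{t_{i-1}}\phi_{t_i}^{-1},\qquad
K=K_{\psi_m}\circ\dots\circ K_{\psi_1},\qquad
K'=K_{\psi_1^{-1}}\circ\dots\circ K_{\psi_m^{-1}}.
\]
By Proposition \ref{prop:inverse}, $K$ and $K'$ are mutually inverse. Since
$\psi_m^{-1}\cdots\psi_1^{-1}=\phi_1$, Proposition \ref{prop:action}(1) gives
\[
\SS^\infty(K\circ F)\subset\phi_1(\SS^\infty(F)),\qquad
\SS^\infty(K'\circ G)\subset\phi_1^{-1}(\SS^\infty(G))
\]
for all bounded $F$ and $G$. Taking $G=K\circ F$, or $F=K'\circ G$, shows that
both inclusions are equalities.

If $y\notin A$, then $C_y=\{y\}$ for each of the $\psi_i^{\pm1}$. So part (2),
for both $K$ and $K'$, follows from Proposition \ref{prop:action}(2).
\end{proof}

\begin{remark}
Suppose $\phi$, $\psi$, $\psi\phi$ and $(\psi\phi)^{-1}$ are small. The proof
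of Proposition \ref{prop:inverse}, with distance $3$ in place of $2$, applies
to $K_\phi\circ K_\psi\circ K_{(\psi\phi)^{-1}}$. It gives
$K_\phi\circ K_\psi\cong K_{\psi\phi}$. Refining the subdivision therefore does
not change the isomorphism class of $K$, which is thus independent of the
choice of the $t_i$.
\end{remark}

\subsection{Constructibility}

The isotopy is only smooth, so its kernel need not be constructible. To prove
part (3), we express perfectness of stalks in terms that are visibly preserved
by an invertible kernel. The lemma below is a variant of the known description
of sheaves with perfect stalks as proper objects \cite{N,GPS}.

We use three standard facts on a real analytic manifold.
\begin{enumerate}
\item[(C1)] A bounded complex $F$ is weakly constructible if and only if
$\SS^\infty(F)$ lies in a closed subanalytic Legendrian, and then
$\SS^\infty(F)$ is itself one \cite[8.4.2]{KS}.
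\item[(C2)] A weakly constructible complex is constant on the open simplices of
some triangulation \cite[8.2.5]{KS}.
\item[(C3)] If the cohomology sheaves of $G$ are constant on open simplices,
and $U$ is the open star of the simplex containing $x$, then
$\Gamma(U;G)\cong G_x$ \cite[8.1.4]{KS}. Since $U$ has finite cohomological
dimension, $G$ need not be bounded.
\end{enumerate}

\begin{lemma}\label{lem:perfect}
A weakly constructible complex $F$ has perfect stalks if and only if the
functor $D(k)\to D(M;k)$, $V\mapsto F\otimes_kV$, preserves products.
\end{lemma}

\begin{proof}
Choose a triangulation as in (C2). The open stars at $x$ in its iterated
barycentric subdivisions form a neighborhood basis of $x$. For each such star
$U$ and every $V$, (C3) gives $\Gamma(U;F\otimes V)\cong F_x\otimes V$. As
$\Gamma(U;-)$ preserves products, the stalk at $x$ of the natural map
$F\otimes\prod V_i\to\prod(F\otimes V_i)$ is
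\[
F_x\otimes\textstyle\prod V_i\longrightarrow\prod(F_x\otimes V_i).
\]

It remains to recall why $P\in D(k)$ is perfect exactly when $P\otimes-$
preserves products. If $P$ is perfect, this functor is $\Hom(P^\vee,-)$.
Conversely, if it preserves products, the adjoint functor theorem gives a
complex $Q$ with $H^0(P\otimes V)\cong H^0\Hom(Q,V)$, naturally in $V$. The
left side commutes with direct sums, so $Q$ is compact, that is, perfect. The
universal class in $H^0(P\otimes Q)$ is then a map $Q^\vee\to P$, and taking
$V=k[j]$ for all $j$ shows that it is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}, part (3)]
By part (1) and (C1), $K\circ F$ is weakly constructible. By \eqref{eq:formal},
the functor $V\mapsto(K\circ F)\otimes_kV$ is the composite of
$V\mapsto F\otimes_kV$ with $K\circ-$. The former preserves products by Lemma
\ref{lem:perfect}, and the latter does because it is an equivalence. By Lemma
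\ref{lem:perfect} again, $K\circ F$ has perfect stalks. The same argument
applies to the inverse kernel.
\end{proof}

\end{document}
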